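\documentclass[11pt]{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\A{{\mathbf A}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Sp{\mathrm{Sp}}
\def\RR{\mathfrak{R}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians and $3$-cycles]
{Homomorphisms of hyperelliptic jacobians and $3$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Definitions, notations, statements}

Throughout, $K$ is a field with $\fchar(K)\ne 2$, $K_a$ is an
algebraic closure of $K$, and $\Gal(K)=\Aut(K_a/K)$. For abelian
varieties $X$ and $Y$ over $K$, the symbol $\Hom(Y,X)$ always refers
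to homomorphisms over $K_a$, and $\End(X)=\Hom(X,X)$.

A separable polynomial $f(x)\in K[x]$ of degree $n\ge 3$ has a set of
roots $\RR_f\subset K_a$, a splitting field $K(\RR_f)$ and a Galois
group $\Gal(f)$. We number the roots and regard $\Gal(f)$ as a
subgroup of $\Sn$. The jacobian of the curve $C_f:y^2=f(x)$ is denoted
by $J(C_f)$; its dimension is $g=\lfloor (n-1)/2\rfloor$.

The endomorphisms of these jacobians were determined, for large
Galois groups, by Zarhin
\cite{ZarhinMRL,ZarhinMRL2,ZarhinMMJ,ZarhinBSMF}.

\begin{thm}[Zarhin]
\label{endo}
If $\Gal(f)\supset\An$, where $n\ge 5$ in characteristic zero and
$n\ge 7$ in positive characteristic, then $\End(J(C_f))=\Z$.
\end{thm}

Our aim is a short proof of another theorem of Zarhin
\cite[Theorem 1.2]{ZarhinHom}. The original proof depends on Theorem
\ref{endo}; the one given here does not.

\begin{thm}[Main Theorem]
\label{main}
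Consider separable polynomials $f(x),h(x)\in K[x]$ of degrees $n\ge 3$
and $m\ge 3$ such that $K(\RR_f)$ and $K(\RR_h)$ are linearly disjoint
over $K$ and
\begin{enumerate}
\item[(i)] $\Gal(h)$ is $\A_m$ or ${\mathbf S}_m$;
\item[(ii)] $\Gal(f)=\Sn$, or else $n\ge 5$ and $\Gal(f)=\An$;
\item[(iii)] $\fchar(K)=0$ or $n\ge 7$.
\end{enumerate}
Then both $\Hom(J(C_f),J(C_h))$ and $\Hom(J(C_h),J(C_f))$ vanish.
\end{thm}

In \cite{ZarhinHom} the bound in (iii) is $n\ge 9$. The bound $7$ is
not new: it results from combining \cite{ZarhinHom} with the later
paper \cite{ZarhinBSMF}.

The argument of \cite{ZarhinHom} shows that a nonzero homomorphism
forces both jacobians to be supersingular. The same exception appears
in the later criteria of \cite{ZarhinSC,ZarhinEll}. It is removed by
Theorem \ref{endo}, and this is where the difficulty lies. For even
$n\ge 10$, for instance, the proof of non-supersingularity in
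\cite{ZarhinMRL2} uses the minimal degrees of the representations of
$\An$ in characteristics $0$ and $2$, Wagner's theorem on the degrees
of its projective representations, and the Atlas. The degrees $7$ and
$8$ are treated in \cite{ZarhinBSMF} by means of the characters of
$\mathrm{SL}_2(\F_7)$.

We replace all this by one dimension count (Lemma \ref{key}): a
symplectic transformation of order $3$ that fixes a subspace of
codimension $2$ centralizes every symplectic group of exponent $2$
that it normalizes. The count is applied twice to lifts of $3$-cycles,
and settles all $n\ge 7$ together. The proof needs no degrees or
characters of representations, no structure theory of endomorphism
algebras, and no facts about supersingular varieties.

Several ideas are borrowed. The use of the simple Galois module of
linear maps between the groups of points of order $2$ is from
\cite{ZarhinHom}; we need it only in characteristic zero. The plan of
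producing a finite group of automorphisms of the $2$-adic Tate module,
and of applying Minkowski's lemma to its kernel of reduction, is from
\cite{ZarhinMRL2}. Letting a reflection permute the eigenspaces of an
abelian normal subgroup is a classical device in the theory of
reflection groups; see \cite{Cohen} for the quaternionic (that is,
symplectic) theory.

Section \ref{proofm} derives Theorem \ref{main} from two statements of
linear algebra, which are established in \S\ref{proofA} and
\S\ref{proofH}. Two examples follow in \S\ref{examples}.

\section{Proof of Main Theorem}
\label{proofm}

For an abelian variety $X$ over $K$, let $X_2$ be the $2$-torsion
subgroup of $X(K_a)$ and $T_2(X)$ the $2$-adic Tate module. The latter
is $\Z_2$-free of rank $2\dim X$, and $T_2(X)/2T_2(X)=X_2$. We rely on
the following textbook facts \cite[\S\S 19--20]{Mumford}.

\begin{enumerate}
\item[(A)] The group $H=\Hom(Y,X)$ is free of finite rank, and it
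vanishes if and only if $\Hom(X,Y)$ does. A homomorphism that kills
$Y_2$ is divisible by $2$, so $H/2H$ embeds in $\Hom_{\F_2}(Y_2,X_2)$.
The group $\Gal(K)$ acts on $H$ through a finite quotient, and
$\sigma(u(y))=({}^{\sigma}u)(\sigma y)$ for $u\in H$, $y\in Y(K_a)$.
\item[(B)] A polarization of $X$ over $K$ yields a nondegenerate
alternating Galois-equivariant pairing
$T_2(X)\times T_2(X)\to\Z_2(1)$, the Weil pairing.
\end{enumerate}

The subsets of even cardinality of $\RR=\{1,\dots,n\}$ form an
$\F_2$-vector space under symmetric difference. The {\sl heart} $Q_n$
is this space if $n$ is odd, and its quotient by $\{\emptyset,\RR\}$
if $n$ is even. It is an $\Sn$-module of dimension $2g$.

It is classical (see \cite[\S 5]{ZarhinTexel}) that $J(C_f)_2\cong Q_n$,
with $\Gal(K)$ acting through $\Gal(f)$. Indeed, attach to an even
subset $S\subset\RR_f$ the class of the divisor
$\frac12\mathrm{div}\prod_{\alpha\in S}(x-\alpha)$. This map is
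additive and equivariant. The class is zero exactly when the product
is a square in $K_a(x,\sqrt{f})$, that is, when $S=\emptyset$ or
$S=\RR_f$. So $Q_n$ embeds in $J(C_f)_2$, and the dimensions agree.

Here are the two statements that we need. The first is known
\cite{Mortimer,ZarhinHom}; a direct proof is in \S\ref{proofH}.

\begin{lem}
\label{heart}
Let $n,m\ge 3$.
\begin{enumerate}
\item[(i)] If $c$ is a $3$-cycle, then $\dim\,(c-1)Q_n\le 2$.
\item[(ii)] The $\An$-module $Q_n$ is simple.
\item[(iii)] Let $P=\Sn$, or let $n\ge 5$ and $P=\An$. Then the
$(P\times\A_m)$-module $\Hom_{\F_2}(Q_m,Q_n)$ is simple.
\end{enumerate}
\end{lem}

The second takes the place of Theorem \ref{endo}; its proof occupies
\S\ref{proofA}.

\begin{thm}
\label{mainA}
Let $n\ge 7$. Let $T$ be a free $\Z_2$-module of finite rank with an
identification $T/2T=Q_n$, and let $V=T\otimes\Q_2$ carry a
nondegenerate alternating form. Then no finite subgroup
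$G\subset\Aut(T)\cap\Sp(V)$ has a reduction modulo $2$ that contains
the image of $\An$ in $\Aut(Q_n)$.
\end{thm}

\begin{rem}
With $\Sn$ in place of $\An$, Yelton \cite[Theorem 1.1]{Yelton} proves
more: for $n\ge 5$, a closed subgroup of $\Sp_{2g}(\Z_2)$ whose
reduction contains $\Sn$ is open. He notes that his method, which
lifts transpositions, does not seem to adapt easily to $\An$. The
proof below requires $\An$ even when $\Gal(f)=\Sn$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X=J(C_f)$, $Y=J(C_h)$ and $H=\Hom(Y,X)$. By (A), it is enough to
derive a contradiction from $H\ne 0$. Under this assumption $H/2H$ is
a nonzero Galois submodule of $\Hom_{\F_2}(Y_2,X_2)$. By linear
disjointness, $\Gal(K)$ maps onto $\Gal(f)\times\Gal(h)$.

\smallskip
{\sl Case 1: $n\ge 7$.} Let $\Gamma$ be the kernel of the action of
$\Gal(K)$ on $T_2(Y)$, and let $G$ be the image of $\Gamma$ in
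$\Aut(T_2(X))$. The following three properties of $G$ contradict
Theorem \ref{mainA}.

{\sl $G$ is finite.} The subspaces $u(Y_2)$, $u\in H$, span a nonzero
Galois submodule of $X_2$, which is all of $X_2$ by Lemma
\ref{heart}(ii). By Nakayama's lemma, the vectors $u(y)$ with $u\in H$
and $y\in T_2(Y)$ span $T_2(X)$. These vectors are fixed by the
elements of $\Gamma$ that act trivially on $H$, and such elements form
a subgroup of finite index by (A).

{\sl $G$ is symplectic.} The group $\Gamma$ fixes the values of the
Weil pairing of $Y$, which are not all zero. Hence it acts trivially
on $\Z_2(1)$, and so it preserves the Weil pairing of $X$.

{\sl The reduction of $G$ contains $\An$.} Let $\Gamma_1$ be the
kernel of the action of $\Gal(K)$ on $Y_2$. It contains all elements
that fix $\RR_h$ pointwise, so it maps onto $\Gal(f)$. The quotient
$\Gamma_1/\Gamma$ is a closed subgroup of the pro-$2$ group
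$1+2\End(T_2(Y))$. Therefore the image of $\Gamma$ in $\Gal(f)$ is a
normal subgroup whose index is a power of $2$. It contains all
$3$-cycles, hence $\An$.

\smallskip
{\sl Case 2: $\fchar(K)=0$.} Put $g'=\dim Y$. Lemma \ref{heart}(iii)
gives $H/2H=\Hom_{\F_2}(Y_2,X_2)$, so $H$ has rank $4gg'$. Now $X$,
$Y$ and a basis of $H$ are defined over a finitely generated field,
which we embed in $\C$. Then $H$ becomes a group of $\C$-linear maps
$\C^{g'}\to\C^{g}$ that carry the period lattice of $Y$ into that of
$X$. Such a group is discrete in $\Hom_{\C}(\C^{g'},\C^g)$, a real
vector space of dimension $2gg'$. So its rank is at most $2gg'$, a
contradiction.
\end{proof}

\begin{rem}
\label{anyY}
Case 1 makes no use of condition (i). It shows that
$\Hom(Y,J(C_f))=0$ whenever $n\ge 7$, $\Gal(f)\supset\An$, and $Y$ is
an abelian variety over $K$ whose $2$-torsion field is linearly
disjoint from $K(\RR_f)$. For other results in which $\Gal(h)$ may be
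small, see \cite{ZarhinEll}.
\end{rem}

\section{Finite symplectic groups}
\label{proofA}

Theorem \ref{mainA} rests on the following observation, which is
verified at the end of the section.

\begin{lem}
\label{key}
Let $V$ be a finite-dimensional symplectic space over $\Q_2$, and let
$E$ be a subgroup of $\Sp(V)$ with $z^2=1$ for all $z\in E$. Let
$a\in\Sp(V)$ satisfy $a^3=1$ and $\dim\,(a-1)V\le 2$. If $a$
normalizes $E$, then $a$ centralizes $E$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{mainA}]
Suppose that $G$ is such a finite group, and let $N$ be the kernel of
the reduction map $G\to\Aut(Q_n)$.

\smallskip
{\sl Step 1: $z^2=1$ for all $z\in N$} (Minkowski). The element $z^2$
has finite order and lies in the group $1+4\End(T)$, which has no
elements of prime order. Indeed, if $k\ge 2$,
$u\in\End(T)\setminus 2\End(T)$ and $\ell$ is a prime, then
$$(1+2^ku)^{\ell}\equiv 1+2^k\ell u\not\equiv 1 \pmod{2^{k+2}}.$$

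\smallskip
{\sl Step 2: each $3$-cycle $c$ has a lift $a_c\in G$ with $a_c^3=1$
and $\dim\,(a_c-1)V\le 2$.} Choose a lift $b\in G$ of $c^{-1}$ and put
$a_c=b^2$. Then $a_c$ lifts $c$, and $a_c^3=1$ because $b^3\in N$. The
idempotent
$$\pi=1-\tfrac13(1+a_c+a_c^2)\in\End(T)$$
reduces to $(c-1)c$ modulo $2$. By Lemma \ref{heart}(i), the direct
summand $\pi T$ of $T$ has rank at most $2$. It contains $(a_c-1)T$,
since $\pi(a_c-1)=a_c-1$.

\smallskip
{\sl Step 3: if $z\in N$ fixes a nonzero vector, then $z=1$.} By Lemma
\ref{key} with $E=N$, every $a_c$ commutes with $z$. So the fixed
submodule $T^z$, a nonzero direct summand of $T$, is stable under all
the $a_c$. As the $3$-cycles generate $\An$, the reduction of $T^z$ is
a nonzero $\An$-submodule of $Q_n$. By Lemma \ref{heart}(ii) it is
$Q_n$, whence $T^z=T$.

\smallskip
{\sl Step 4.} Let $B\subset G$ be generated by $a_{(123)}$ and
$a_{(124)}$. Its fixed subspace in $V$ has codimension at most $4$,
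whereas $\dim V\ge 6$ because $n\ge 7$. By Step 3, $B\cap N=\{1\}$.
The group $\A_4=\langle(123),(124)\rangle$ acts faithfully on $Q_n$,
as one sees on the four distinct vectors $\{i,5\}$, $1\le i\le 4$.
Hence reduction identifies $B$ with $\A_4$. But in $\A_4$ the element
$(123)$ normalizes the Klein four-group without centralizing it. This
contradicts Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
The group $E$ is commutative, and $V$ is the direct sum of its nonzero
eigenspaces $V_{\chi}$, where $\chi:E\to\{\pm1\}$. Since $E$ preserves
the form, distinct eigenspaces are orthogonal. Each $V_\chi$ is
therefore symplectic, and $\dim V_{\chi}\ge 2$.

The element $a$ permutes the eigenspaces. If it moves $V_{\chi}$, then
$V_{\chi}$, $aV_{\chi}$, $a^2V_{\chi}$ are three distinct eigenspaces,
and the formula
$$(a-1)(v+aw)=-v+a(v-w)+a^2w\qquad (v,w\in V_{\chi})$$
shows that $a-1$ is injective on $V_{\chi}\oplus aV_{\chi}$. This
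space has dimension at least $4$, which is impossible. So $a$
preserves every $V_{\chi}$. Since $E$ acts on each of them by scalars,
$a$ commutes with $E$.
\end{proof}

\section{Proof of Lemma \ref{heart}}
\label{proofH}

(i) For every subset $S\subset\RR$, the set $cS+S$ is an even subset
of the support of $c$. There are only four such subsets: the empty set
and three pairs.

(ii) A nonzero submodule contains the class of some
$S\ne\emptyset,\RR$. Choose a $3$-cycle $c$ that sends a point of $S$
out of $S$. Then $cS+S$ is nonempty, so it is a pair. The group $\An$
is transitive on pairs, and the pairs span $Q_n$.

(iii) Put $t=(12)$ if $P=\Sn$, and $t=(12)(45)$ otherwise. Put
$c=(123)$ and
$$r=(c-1)(t-1)\in\F_2[P].$$
The space $(t-1)Q_n$ is spanned by $\{1,2\}$ and, in the second case,
$\{4,5\}$. The operator $c-1$ sends $\{1,2\}$ to $v=\{1,3\}\ne 0$ and
kills $\{4,5\}$. Thus $rQ_n=\F_2v$.

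Let $M$ be a nonzero submodule of
$\Hom_{\F_2}(Q_m,Q_n)=Q_n\otimes Q_m^*$. By (ii), the images of the
maps in $M$ span $Q_n$, so $r\varphi\ne 0$ for some $\varphi\in M$.
Hence $M$ contains a nonzero tensor $r\varphi=v\otimes\lambda$. The
$\A_m$-module $Q_m^*$ is simple, being dual to a simple module, so $M$
contains $v\otimes Q_m^*$. Since the $P$-module $Q_n$ is simple, $M$
contains $Q_n\otimes Q_m^*$. \qed

\section{Examples}
\label{examples}

Nothing in this section is needed for the proof of Theorem \ref{main}.

\begin{ex}
The non-supersingularity on which the original proof depends is a
special case of Remark \ref{anyY}. Let $\fchar(K)=p>2$, $n\ge 7$ and
$\Gal(f)\supset\An$. Since $\An$ is perfect, the last condition still
holds over the abelian extension $K\bar{\F}_p$ of $K$. Every abelian
variety $Y$ over $\bar{\F}_p$ has rational $2$-torsion over this
field, so $\Hom(Y,J(C_f))=0$. Taking for $Y$ a supersingular elliptic
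curve, we see that $J(C_f)$ is not supersingular.
\end{ex}

\begin{ex}
Condition (iii) of Theorem \ref{main} cannot simply be dropped. Let
$k$ be algebraically closed of characteristic $3$. The polynomial
$x^5-zx^3+1$ has Galois group $\A_5$ over $k(z)$ by a result of
Abhyankar, and the corresponding jacobian is supersingular; see
\cite{ZarhinBSMF} for both facts. Over the field $K=k(z,w)$ of
rational functions in two variables, take
$$f(x)=x^5-zx^3+1,\qquad h(x)=x^5-wx^3+1.$$
All the other hypotheses of Theorem \ref{main} hold. Yet the two
jacobians are supersingular surfaces, so they are isogenous over
$K_a$. What fails in the proof is the inequality $\dim V>4$ in Step 4
of \S\ref{proofA}.
\end{ex}

\end{document}
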